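# A short proof of global existence for the spherically symmetric Euler equations with positive far-field density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Wang proved that the isentropic Euler equations in $\mathbb R^N$ have a global weak solution for all spherically symmetric data of finite energy relative to a positive far-field density, and that such a solution is an inviscid limit of Navier–Stokes solutions. We give a short proof of both theorems, for all $N\ge2$ and $\gamma>1$. The main step uses an entropy that vanishes identically near the far-field state. It yields the key estimate by one integration by parts, with no decay rates at infinity.

## 1. Introduction

### Setting

Fix $N\ge2$, $\gamma>1$ and $\bar\rho>0$. Put
$$n=N-1,\qquad \theta=\tfrac{\gamma-1}2,\qquad c=\rho^\theta,\qquad p=\tfrac{\theta^2}{\gamma}\rho^\gamma,\qquad r=|x|,\qquad d\sigma=r^n\,dr .$$
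Bold letters denote radial vector fields, for example $\mathbf m=m\,x/r$, and $\mathbb D$ is the symmetric gradient. We consider
$$\rho_t+\operatorname{div}\mathbf m=0,\qquad \mathbf m_t+\operatorname{div}(\rho\,\mathbf u\otimes\mathbf u)+\nabla p=\varepsilon\operatorname{div}(\rho\,\mathbb D\mathbf u),\qquad m=\rho u. \tag{1}$$
This is the Euler system if $\varepsilon=0$ and a Navier–Stokes system if $\varepsilon>0$.

We always require $\rho\ge0$, and $m=0$ where $\rho=0$. There we set $u=0$. With $k=\sqrt\rho\,u$, the relative energy density is
$$\mathcal E=\tfrac12k^2+e(\rho),\qquad e(\rho)=\frac{p(\rho)-p(\bar\rho)-p'(\bar\rho)(\rho-\bar\rho)}{\gamma-1}.$$
Comparing the two sides near $\rho=\bar\rho$ and as $\rho\to\infty$ gives
$$e(\rho)\asymp f^2+|f|^{2\gamma},\qquad f=\sqrt\rho-\sqrt{\bar\rho}. \tag{2}$$

A *weak solution* of (1) satisfies, for all scalar $\zeta$ and vector $\phi$ in $C^1_c([0,\infty)\times\mathbb R^N)$,
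$$\iint(\rho\zeta_t+\mathbf m\cdot\nabla\zeta)\,dx\,dt+\int\rho_0\,\zeta(0)\,dx=0, \tag{3}$$
$$\iint\big(\mathbf m\cdot\phi_t+(\mathbf k\otimes\mathbf k+pI-\varepsilon S):\nabla\phi\big)\,dx\,dt+\int\mathbf m_0\cdot\phi(0)\,dx=0. \tag{4}$$
The term $\varepsilon S$ is absent if $\varepsilon=0$. If $\varepsilon>0$, we require that $\nabla\sqrt\rho\in L^\infty_tL^2(\mathbb R^N)$ and that the distribution
$$S=\mathbb D\mathbf m-\mathbf k\otimes\nabla\sqrt\rho-\nabla\sqrt\rho\otimes\mathbf k \tag{5}$$
be a locally integrable function. Integrating $\mathbb D\mathbf m$ by parts turns (4) into the formulation in [CW, Definition 2.3].

Let $\langle\cdot\rangle$ be the average over $z\in(-1,1)$ with weight $(1-z^2)^{\frac{3-\gamma}{2(\gamma-1)}}$, and write $s=u+cz$. For $\psi\in C^1(\mathbb R)$, the functions
$$\eta^\psi=\rho\,\langle\psi(s)\rangle,\qquad q^\psi=\rho\,\langle(u+\theta cz)\psi(s)\rangle \tag{6}$$
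form an entropy pair of the one-dimensional Euler system [LPT]. That is, $\nabla q^\psi=\nabla\eta^\psi\,\nabla(m,\,m^2/\rho+p)$ in the variables $(\rho,m)$, for $\rho>0$.

### The theorems

Throughout, $T,R>0$ are arbitrary and $J$ is any compact interval in $(0,\infty)$.

**Theorem A** ([CW, Theorem 2.2]). *Let $(\rho_0,m_0)$ be radial data with $E_0=\int\mathcal E(\rho_0,m_0)\,d\sigma<\infty$. Then the Euler system has a global radial weak solution with these data such that $\int\mathcal E(t)\,d\sigma\le E_0$ for a.e. $t>0$.*

**Theorem B** ([CW, Theorem 2.4]). *For $0<\varepsilon\le1$, let $(\rho_0^\varepsilon,m_0^\varepsilon)$ be radial data with relative energies $E_0^\varepsilon$. Suppose that, for some $\Lambda>0$,*
$$E^\varepsilon_0+\varepsilon^2\int\big|(\sqrt{\rho_0^\varepsilon})_r\big|^2d\sigma\le\Lambda. \tag{7}$$

*(i) For each $\varepsilon$, system (1) has a global radial weak solution $U^\varepsilon=(\rho^\varepsilon,m^\varepsilon)$, weakly continuous in time. For all $t>0$ it satisfies*
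$$\int\mathcal E(t)\,d\sigma+\varepsilon\int_0^t\!\!\int\frac{\rho u^2}{r^2}\,d\sigma\,d\tau\le E_0^\varepsilon, \tag{8}$$
$$\varepsilon^2\int|(\sqrt\rho)_r|^2(t)\,d\sigma+\varepsilon\int_0^\infty\!\!\int|(\rho^{\gamma/2})_r|^2\,d\sigma\,d\tau\le C\Lambda, \tag{9}$$
$$\int_0^T\!\!\int_0^R(\rho|u|^3+\rho^{\gamma+\theta})\,d\sigma\,dt\le C(\Lambda,T,R), \tag{10}$$
$$\int_0^T\!\!\int_J\rho^{\gamma+1}\,dr\,dt\le C(\Lambda,T,J). \tag{11}$$
*For $\psi\in C_c^2(\mathbb R)$, the family $\{\eta^\psi(U^\varepsilon)_t+q^\psi(U^\varepsilon)_r\}_{0<\varepsilon\le1}$ is precompact in $H^{-1}((0,T)\times J)$.*

*(ii) Suppose also that, as $\varepsilon\to0$, the data converge to $(\rho_0,m_0)$ in $L^1_{\rm loc}(\mathbb R^N)$ and $E_0^\varepsilon\to E_0$. Then a subsequence of $U^\varepsilon$ converges to a solution as in Theorem A. More precisely:*

- *$(\rho^\varepsilon,k^\varepsilon)$ converges in $L^\gamma\times L^2$ on $(0,T)\times B_R$;*
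- *$(\rho^\varepsilon,m^\varepsilon)$ converges in $L^{b_1}\times L^{b_2}$ on $(0,T)\times J$, for $1\le b_1<\gamma+1$ and $1\le b_2<\frac{3(\gamma+1)}{\gamma+3}$.*

Two misprints in the original statement of Theorem B are corrected here. They are explained in Section 6.

### Earlier work

For $\bar\rho=0$, finite-energy radial solutions were constructed by LeFloch and Westdickenberg [LW], Chen and Perepelitsa [CP2], Chen and Schrecker [CS], and Schrecker [S]. The case $\bar\rho>0$ was settled by Chen and Wang [CW]. Theirs is the only proof I know. Its extension to the Euler–Poisson system with a doping profile [CHWY] follows the same scheme.

That scheme regularizes the viscosity to $\rho+\delta\rho^\alpha$, solves on an annulus $\delta<r<b$, and takes three successive limits $b\to\infty$, $\delta\to0$, $\varepsilon\to0$. Its main difficulty is (10). The entropy flux used there must be controlled at $r=b$ after multiplication by $b^{N-1}$. This requires $L^{2N}$ estimates, density bounds uniform in $b$, an induction on weighted energies, and pointwise decay rates [CW, Lemmas 4.2–4.7].

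### What is new

The theorems are those of [CW]. The proof is simpler in three ways.

1. **A truncated entropy removes the far-field problem.** We use $\psi(s)=\frac12\operatorname{sgn}(s)(|s|-2\bar\rho^\theta)_+^2$. Its entropy and flux are identically zero for large $r$. One multiplier then gives (10), up to the origin. Our Lemma 3 and Proposition 4 replace all of [CW, Section 4].
2. **The viscosity is not regularized and there is no outer wall.** We solve (1) itself outside a small ball, using a maximum principle. We prove the existence of these solutions, whereas [CW] obtains its approximate solutions by analogy with [GJX].
3. **One compactness statement gives both theorems.** Theorem A needs a single limit and no weak Navier–Stokes solutions. Theorem B follows by a diagonal argument, with no entropy balance for weak solutions.

### Results quoted

We use no lemma of [CW]. Besides standard linear theory and the Aubin–Lions lemma, we use two results, both of which [CW] also quotes.

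**Murat's lemma**, in the interpolation form of [DCL]. *A sequence that is precompact in $W^{-1,4/3}_{\rm loc}$ and bounded in $W^{-1,b}_{\rm loc}$ for some $b>2$ is precompact in $H^{-1}_{\rm loc}$.*

**One-dimensional compensated compactness** (Chen and Perepelitsa [CP1, Sections 5–8]; see the formulation in [HPWWZ, Theorem 1.2]). *Let $(\rho_j,m_j)$ be functions of $(t,r)\in(0,\infty)^2$, with $\rho_j\ge0$ and $m_j=\rho_ju_j$. Assume that:*

- *$\rho_j^{\gamma+1}+\rho_j^{\gamma+\theta}+\rho_j|u_j|^3$ is bounded in every $L^1((0,T)\times J)$;*
- *$\eta^\psi(\rho_j,m_j)_t+q^\psi(\rho_j,m_j)_r$ is precompact in $H^{-1}_{\rm loc}$ for every $\psi\in C_c^2(\mathbb R)$.*

*Then a subsequence of $(\rho_j,m_j)$ converges almost everywhere.*

This theorem is written there for $r\in\mathbb R$. It is local, and it is applied on the half-line in the same way in [CP2, CS, CW]. It gives no information about the origin or the far field.

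## 2. Viscous solutions outside a ball

Let $\varepsilon,\delta\in(0,1]$. For $r>\delta$ we solve the radial form of (1),
$$\rho_t+r^{-n}(r^nm)_r=0,\qquad m_t+r^{-n}(r^n\rho u^2)_r+p_r=\varepsilon V,\qquad u(t,\delta)=0, \tag{12}$$
where $V=r^{-n}(r^n\rho u_r)_r-n\rho u/r^2$.

In Sections 2 and 3, unmarked integrals and Sobolev spaces refer to $(\delta,\infty)$ with the measure $d\sigma$. For $h\in H^1$,
$$|h(r)|^2\le2r^{-n}\|h\|_2\|h_r\|_2. \tag{13}$$

Call data *regular* if $\rho_0>0$, $\rho_0-\bar\rho\in C_c^\infty([\delta,\infty))$ and $u_0\in C_c^\infty((\delta,\infty))$. Put
$$g=\log(\rho/\bar\rho),\qquad w=u+\varepsilon g_r.$$
Identity (15) below is the Bresch–Desjardins entropy [BD]. The idea of excluding vacuum by bounding $w$ is due to Haspot [H]. Cao, Li and Zhu [CLZ] used such a bound in exterior domains.

**Lemma 1.** *For regular data, (12) has a global solution with $g\in C([0,T];H^1)$ and $u\in C([0,T];H_0^1)\cap L^2(0,T;H^2)$ for every $T$. It satisfies*
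$$\frac d{dt}\int\big(\tfrac12\rho u^2+e\big)=-\varepsilon\int\rho\Big(u_r^2+\frac{nu^2}{r^2}\Big), \tag{14}$$
$$\frac d{dt}\int\big(\tfrac12\rho w^2+e\big)=-\varepsilon\int\rho\,c_r^2. \tag{15}$$

*Proof.* In this proof constants may depend on $\varepsilon$, $\delta$ and the data. The operator $\mathcal Lu=(u_r+nu/r)_r$ is self-adjoint and nonpositive, with domain $H^2\cap H^1_0$. System (12) is equivalent to
$$g_t+ug_r=-u_r-\frac{nu}r,\qquad u_t-\varepsilon\mathcal Lu=F(g,u):=(\varepsilon g_r-u)u_r-p'(\rho)g_r. \tag{16}$$
Note that $p'(\rho)g_r=e'(\rho)_r$.

*Step 1: local existence.* This is a routine contraction. Let $T\le1$, and let $v$ lie in the ball of radius $M$ in $L^\infty_tH^1_0\cap L^2_tH^2$. Solve the first equation of (16) by characteristics, with $v$ in place of $u$. This gives $\|g\|_{C_tH^1}\le C_M$. By (13), $\|F(g,v)\|_{L^2_tL^2}\le C_MT^{1/4}$. Hence the solution of $u_t-\varepsilon\mathcal Lu=F(g,v)$, $u(0)=u_0$, lies in the same ball, if $M$ is large and then $T$ is small.

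The ball is complete in the norm of $Z=L^\infty_tL^2\cap L^2_tH^1$. For two inputs $v_1,v_2$, denote differences by tildes. The transport equation gives $\|\tilde g\|_{L^\infty_tL^2}\le C_MT^{1/2}\|\tilde v\|_Z$. Also
$$\tilde F=\varepsilon\tilde g_rv_{1,r}-\big(e'(\rho_1)-e'(\rho_2)\big)_r-\tilde v\,v_{1,r}+(\varepsilon g_{2,r}-v_2)\tilde v_r .$$
Integrating the first two terms by parts, we get
$$\Big|\int\tilde F\tilde u\Big|\le C_M\Big((1+\|v_1\|_{H^2})\|\tilde g\|_2\|\tilde u\|_{H^1}+\|\tilde v\|_{H^1}\|\tilde u\|_\infty\Big).$$
The $L^2$ energy estimate and (13) now give $\|\tilde u\|_Z\le C_MT^{1/4}\|\tilde v\|_Z$. So there is a fixed point, on a time interval that depends only on a bound for $\|(g_0,u_0)\|_{H^1}$.

*Step 2: the identities.* The mass equation gives $\frac d{dt}\int e=\int p_ru$. Multiplying the momentum equation by $u$ then gives (14).

Differentiate the first equation of (16) in $r$, multiply by $\varepsilon$, and add the second. The terms $\varepsilon\mathcal Lu$ cancel. Thus $w$ and $u$ solve equations with the same source $-p'(\rho)g_r$:
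$$w_t+uw_r=\frac{p'(\rho)}\varepsilon(u-w),\qquad u_t+(2u-w)u_r-\varepsilon\mathcal Lu=\frac{p'(\rho)}\varepsilon(u-w). \tag{17}$$
Since $u\in L^1_tW^{1,\infty}$, the first equation holds along almost every particle path, and the flow transports $\rho\,d\sigma$. Therefore
$$\frac d{dt}\int\tfrac12\rho w^2=-\int p_rw=-\int p_ru-\varepsilon\int p_rg_r.$$
As $p_rg_r=\rho c_r^2$, this proves (15).

*Step 3: continuation.* Suppose the maximal existence time $T^*$ is finite. We have $\rho(w-u)^2=4\varepsilon^2|(\sqrt\rho)_r|^2$. So (2), (14) and (15) bound $f=\sqrt\rho-\sqrt{\bar\rho}$ in $H^1$, and $\rho\le C$ by (13).

Let $y(t)=\|u(t)\|_\infty+\|w(t)\|_\infty$. It is locally bounded on $[0,T^*)$, because $w$ solves a linear ODE along particle paths. Integrate the first equation of (17) along these paths. Apply the weak maximum principle to the second, whose zeroth-order term $\varepsilon nu/r^2$ has the good sign. We obtain
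$$y(t)\le y(0)+C\int_0^ty(\tau)\,d\tau.$$
Hence $u$, $w$ and $g_r$ are bounded on $[0,T^*)$.

By (14), the set $\{r:\rho(t,r)<\bar\rho/2\}$ has bounded length. So the bound on $g_r$ gives $\rho\ge1/C$. It follows that $\|g\|_{H^1}\le C\|f\|_{H^1}\le C$ and, by (14), that $u_r\in L^2(0,T^*;L^2)$. Then $F=(w-2u)u_r-p'g_r$ lies in $L^2(0,T^*;L^2)$, so $u$ is bounded in $H^1$. By Step 1 the solution extends past $T^*$, a contradiction. ∎

We call these solutions *exterior solutions*. We extend them and their data by $(\bar\rho,0)$ to $r<\delta$.

From now on, constants are independent of $\varepsilon$ and $\delta$. If the data satisfy (7), with the integral taken over $r>\delta$, then (14) and (15) give
$$\sup_t\int\big(\mathcal E+\varepsilon^2|(\sqrt\rho)_r|^2\big)+\varepsilon\int_0^\infty\!\!\int\rho\Big(u_r^2+\frac{u^2}{r^2}+c_r^2\Big)\le C\Lambda. \tag{18}$$
Here $\rho c_r^2$ is a constant multiple of $|(\rho^{\gamma/2})_r|^2$.

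**Lemma 2.** *Let $(\rho_0,m_0)$ have finite relative energy $E_0$. There are $\delta_j\to0$ and regular data on $r>\delta_j$ that converge to $(\rho_0,m_0)$ in $L^1_{\rm loc}(\mathbb R^N)$ and whose energies converge to $E_0$. If $\int_0^\infty|(\sqrt{\rho_0})_r|^2d\sigma$ is finite, the corresponding integrals converge to it.*

*Proof.* By (2), $f=\sqrt{\rho_0}-\sqrt{\bar\rho}$ lies in $(L^2\cap L^{2\gamma})(\mathbb R^N)$. Mollify $f$ radially at scale $1/j$, cut it off smoothly at radius $j$, and multiply by $1-1/j$. The result $f_j\in C_c^\infty$ satisfies $f_j>-\sqrt{\bar\rho}$ and converges to $f$ in $L^2\cap L^{2\gamma}$. Under the last assumption it also converges in $H^1(\mathbb R^N)$.

Choose $k_j\in C_c^\infty((0,\infty))$ with $k_j\to k_0$ in $L^2(d\sigma)$, and choose $\delta_j\to0$ below the support of $k_j$. Set $\sqrt{\rho_{0j}}=\sqrt{\bar\rho}+f_j$ and $u_{0j}=k_j/\sqrt{\rho_{0j}}$. The energies converge by (2) and dominated convergence. ∎

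## 3. Higher integrability

Differentiating (6) gives $\eta_m=\langle\psi'(s)\rangle$ and $u(\rho\eta_\rho+m\eta_m)=q+G$, where
$$G=\theta\rho c\,\big\langle z\,\big(u\psi'(s)-\psi(s)\big)\big\rangle .$$
By the chain rule, exterior solutions therefore satisfy
$$\eta_t+r^{-n}(r^nq)_r+\frac nrG=\varepsilon\eta_mV. \tag{19}$$
If $\psi'$ is Lipschitz, then also
$$|(\eta_m)_r|\le\|\psi''\|_\infty\,(|u_r|+|c_r|). \tag{20}$$

The classical choice for estimating $\rho|u|^3$ is $\psi_0(s)=\frac12s|s|$ [LPT]. The sign $G_0\le0$ used below is also known [CP2, S]. Entropies that vanish on $\{|u|+c\le K\}$ are familiar from the theory of invariant regions. The next lemma combines these ideas.

**Lemma 3.** *Let $a=|u|+c$, $K=2\bar\rho^\theta$ and*
$$\psi(s)=\tfrac12\operatorname{sgn}(s)\,(|s|-K)_+^2 .$$
*Then $\eta$, $\eta_m$, $q$ and $G$ vanish where $a\le K$. For all states,*
$$|\eta|+\rho\eta_m^2\le C\mathcal E,\qquad G\le C\mathcal E,\qquad q\ge C^{-1}\rho a^3-C(1+\mathcal E).$$

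*Proof.* The vanishing is clear, since $|s|\le a$. Next,
$$\rho a^2\le C\mathcal E\quad\text{where }a\ge K. \tag{21}$$
Indeed, if $c\ge\frac34K$, then $\rho c^2=\rho^\gamma\le Ce(\rho)$ by (2). Otherwise $c\le3|u|$, so $\rho a^2\le16\rho u^2$.

Since $|\eta|+\rho\eta_m^2\le2\rho a^2$, the first estimate follows.

Let $q_0$ and $G_0$ correspond to $\psi_0$. The difference $\psi-\psi_0$ vanishes at $0$ and is $K$-Lipschitz. Hence
$$|q-q_0|+|G-G_0|\le C\rho a^2 .$$
We also have $\rho a^2\le C(1+\mathcal E)$ everywhere. In view of (21), it remains to show that $G_0\le0$ and $q_0\ge C^{-1}\rho a^3$.

The integrand in $G_0$ is $\frac12z(u^2-c^2z^2)\operatorname{sgn}(u+cz)$. For $z>0$, its values at $z$ and $-z$ add up to
$$\tfrac12z\,(u^2-c^2z^2)\,\big[\operatorname{sgn}(u+cz)-\operatorname{sgn}(u-cz)\big].$$
The bracket is nonnegative and vanishes if $|u|>cz$. So $G_0\le0$.

Finally, $q_0/\rho=u\langle\psi_0(s)\rangle+\theta c\langle z\psi_0(s)\rangle$. Since $\psi_0$ is odd and strictly increasing, the first term is positive for $u\ne0$ and the second is positive for $c>0$. The sum is continuous and homogeneous of degree three in $(u,c)\in\mathbb R\times[0,\infty)$. Hence it is at least $C^{-1}a^3$. ∎

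**Proposition 4.** *Exterior solutions satisfying (18) satisfy (10).*

*Proof.* Use the entropy of Lemma 3. By (13), $(\rho,u)\to(\bar\rho,0)$ as $r\to\infty$, uniformly for $t\le T$. So every term of (19) vanishes for large $r$.

Multiply (19) by $\beta(r)=\min(r-\delta,R)$ and integrate. Since $\beta(\delta)=0$, there are no spatial boundary terms:
$$\int_0^T\!\!\int\beta'q=\Big[\int\beta\eta\Big]_0^T+n\int_0^T\!\!\int\frac\beta rG+\varepsilon\int_0^T\!\!\int\rho\Big[\beta u_r(\eta_m)_r+\eta_m\Big(\beta'u_r+n\frac\beta r\,\frac ur\Big)\Big].$$
We have $0\le\beta\le R$, $\beta/r\le1$ and $0\le\beta'\le1$. By Lemma 3, (20) and Young's inequality, the right side is at most
$$C(R+T)\sup_t\int\mathcal E+C(1+R)\,\varepsilon\int_0^T\!\!\int\rho\Big(u_r^2+\frac{u^2}{r^2}+c_r^2\Big)\le C(1+R+T)\Lambda .$$
On the left, $\beta'$ is the indicator function of $(\delta,\delta+R)$. The lower bound for $q$ and the identity $\rho c^3=\rho^{\gamma+\theta}$ give (10). ∎

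The remaining estimate is the usual local one, as in [LW, CP1].

**Lemma 5.** *Exterior solutions satisfying (18) satisfy (11), provided $2\delta<\min J$.*

*Proof.* Let $J'=[\frac12\min J,\,2\max J]$. Take $0\le\zeta\in C_c^\infty$ supported in $J'$, with $\zeta=1$ on $J$. The mass $Y(t,r)=\int_\delta^r\rho\,d\sigma$ is bounded on $J'$ by (18). It satisfies $Y_r=r^n\rho$ and $Y_t=-r^nm$.

Test the momentum equation with $\zeta Y$. The terms $\pm\zeta r^nm^2$ cancel, leaving
$$\frac d{dt}\int\zeta Ym=\int\zeta r^n(\rho p-\varepsilon\rho^2u_r)+\int Y\Big[\zeta'(\rho u^2+p-\varepsilon\rho u_r)+\frac{n\zeta}r\Big(p-\frac{\varepsilon m}r\Big)\Big].$$
Integrate over $(0,T)$. The left side and the last integral are bounded by (18). Since $\rho^2|u_r|\le\rho u_r^2+\rho^3$, it remains to bound $\varepsilon\int_0^T\int_{J'}\rho^3$.

Put $h=\rho^{\gamma/2}$, so that $\rho^3\le1+h^6$. On $J'$,
$$\|h\|_6^6\le\|h\|_\infty^4\|h\|_2^2\le C\|h\|_2^4\|h\|_{H^1}^2 .$$
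By (18), both $\sup_t\|h\|_2$ and $\varepsilon\int_0^T\|h\|_{H^1}^2\,dt$ are bounded. ∎

## 4. Compactness

Say that $U_j\to U$ *in $X$* if $\rho_j\to\rho$ in $L^\gamma$ and $k_j\to k$ in $L^2$ on every $(0,T)\times B_R$. This convergence is metrizable.

**Proposition 6.** *Let $U_j$ be exterior solutions with $\varepsilon_j\in(0,1]$ and $\delta_j\to0$, satisfying (18) with a common $\Lambda$. Then a subsequence converges in $X$.*

*Proof.* We may assume that $\varepsilon_j\to\varepsilon\in[0,1]$. We first find a subsequence for which $(\rho_j,m_j)$ converges almost everywhere. We work on $(0,T)\times J$ with $j$ large, and drop the index $j$ from the unknowns.

*The case $\varepsilon=0$.* Let $\psi\in C_c^2(\mathbb R)$. Then $|\eta_m|\le C$ and $|q|+|G|\le C\rho(1+a^2)$. Rewrite (19) as
$$\eta_t+q_r=(\varepsilon_j\eta_m\rho u_r)_r+\Big[-\varepsilon_j\rho u_r(\eta_m)_r+\frac{\varepsilon_jn}r\eta_m\rho\Big(u_r-\frac ur\Big)-\frac nr(q+G)\Big].$$
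By (18) and (20), the bracket is bounded in $L^1$, hence precompact in $W^{-1,4/3}$. By (11) and (18),
$$\|\varepsilon_j\eta_m\rho u_r\|_{4/3}\le C\sqrt{\varepsilon_j}\,\|\sqrt\rho\|_4\,\|\sqrt{\varepsilon_j\rho}\,u_r\|_2\to0.$$
So $\eta_t+q_r$ is precompact in $W^{-1,4/3}$.

Since $u+\theta cz=s+(\theta-1)cz$, we have $|q|\le C\rho\,(1+c\langle|\psi(s)|\rangle)$. If $\gamma\le3$, the weight defining $\langle\cdot\rangle$ is bounded, so $c\langle|\psi(s)|\rangle\le C\|\psi\|_{L^1}$. Thus
$$|\eta|+|q|\le C\rho\quad(\gamma\le3),\qquad|\eta|+|q|\le C(\rho+\rho^{1+\theta})\quad(\gamma>3). \tag{22}$$
By (10) and (11), $\eta$ and $q$ are bounded in $L^b$. Here $b=\gamma+1$ if $\gamma\le3$ and $b=\frac{\gamma+\theta}{1+\theta}$ if $\gamma>3$. In both cases $b>2$. Murat's lemma and the compensated compactness theorem give the subsequence.

*The case $\varepsilon>0$* (needed only for Theorem B; compare [MV, GJX]). By (18), $\sqrt\rho$ is bounded in $L^\infty_tH^1(J)$. Hence
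$$\rho_r=2\sqrt\rho\,(\sqrt\rho)_r\qquad\text{and}\qquad m_r=2k(\sqrt\rho)_r+\rho u_r$$
are bounded in $L^2_tL^1(J)$. By (12), $\rho_t$ and $m_t$ are bounded in $L^2_tH^{-2}(J)$. The Aubin–Lions lemma and a diagonal argument give the subsequence.

*Convergence in $X$.* In both cases let $(\rho,m)$ be the almost everywhere limit, and let $Q=(0,T)\times B_R$. By (10), $\rho_j\to\rho$ in $L^\gamma(Q)$. For measurable $A\subset Q$, Hölder's inequality and (10) give
$$\int_Ak_j^2\le\Big(\int_A\rho_j\Big)^{1/3}\Big(\int_Q\rho_j|u_j|^3\Big)^{2/3}\le C\Big(\int_A\rho_j\Big)^{1/3}.$$
So $k_j^2$ is equi-integrable, and $k_j\to0$ in $L^2(Q\cap\{\rho=0\})$. On $\{\rho>0\}$, $k_j\to m/\sqrt\rho$ almost everywhere. By Vitali's theorem, $k_j$ converges in $L^2(Q)$. Its limit $k$ vanishes on $\{\rho=0\}$ and satisfies $m=\sqrt\rho\,k$. ∎

**Proposition 7.** *In Proposition 6, suppose that $U_j\to U$ in $X$, that $\varepsilon_j\to\varepsilon$, and that the data converge to $(\rho_0,m_0)$ in $L^1_{\rm loc}(\mathbb R^N)$. Then $U$ is a weak solution of (1) with viscosity $\varepsilon$ and data $(\rho_0,m_0)$.*

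*Proof.* Since $m_j(t,\delta_j)=0$, the extended $U_j$ satisfies (3). Hence so does $U$.

Let $S_j=\rho_j\mathbb D\mathbf u_j$, extended by zero. We have $|\mathbb D\mathbf u|^2=u_r^2+nu^2/r^2$. So by (18) and Hölder's inequality, $\sqrt{\varepsilon_j}\,S_j$ is bounded in $L^{2\gamma/(\gamma+1)}((0,T)\times B_R)$. If $\varepsilon=0$, then $\varepsilon_jS_j\to0$. If $\varepsilon>0$, a subsequence of $S_j$ has a weak limit $S$. In both cases (4) holds for all $\phi$ that vanish near $x=0$.

Now let $\phi$ be arbitrary. Under $x\mapsto-x$, the fields $\mathbf m$ and $\mathbf m_0$ are odd, and the tensor $\mathbf k\otimes\mathbf k+pI-\varepsilon S$ is even. So the even part of $\phi$ contributes nothing to (4), and we may assume that $\phi$ is odd. Then $|\phi|\le C|x|$.

Let $\chi$ be smooth, with $\chi=0$ on $B_1$ and $\chi=1$ outside $B_2$. The fields $\chi(x/\ell)\phi$ are bounded in $C^1$ as $\ell\to0$, and equal $\phi$ for $|x|>2\ell$. Dominated convergence gives (4). This cutoff argument is standard; compare [CW].

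If $\varepsilon>0$, we must also check (5). Away from the origin it passes to the limit, because $\mathbf k_j$ converges strongly and $\nabla\sqrt{\rho_j}$ converges weakly in $L^2_{\rm loc}$. By (18), the limit gradient lies in $L^\infty_tL^2$, and $k/r\in L^2$. Since $\sqrt\rho\in L^{2\gamma}_{\rm loc}$ and $N\ge2$, both $\sqrt\rho/r$ and $m/r=\sqrt\rho\,k/r$ are integrable near the origin. The same cutoff therefore shows that the distributions $\nabla\sqrt\rho$ and $\mathbb D\mathbf m$ have no part supported on $\{x=0\}$. ∎

## 5. Proofs of the theorems

**Proof of Theorem A.** Take the regular data of Lemma 2. Choose $\varepsilon_j\to0$ so small that (7) holds with $\Lambda=E_0+1$ for large $j$. Let $U_j$ be the exterior solutions from Lemma 1. By Propositions 6 and 7, a subsequence converges in $X$, and almost everywhere, to a weak solution of the Euler system with data $(\rho_0,m_0)$. By (14) and Fatou's lemma, $\int\mathcal E(t)\,d\sigma\le E_0$ for almost every $t$. ∎

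**Proof of Theorem B.** Fix $\varepsilon$ and apply Lemma 2 to $(\rho_0^\varepsilon,m_0^\varepsilon)$. For large $j$ the regular data satisfy (7) with $2\Lambda$. By Propositions 6 and 7, a subsequence of the exterior solutions with viscosity $\varepsilon$ converges in $X$ to a weak solution $U^\varepsilon$.

Fatou's lemma and weak lower semicontinuity, applied to (14), (18), Proposition 4 and Lemma 5, give (8)–(11) for almost every $t$. By (3), (4) and the energy bound, $(\rho^\varepsilon,\mathbf m^\varepsilon)$ has a representative that is weakly continuous in time in $L^\gamma_{\rm loc}\times L^{2\gamma/(\gamma+1)}_{\rm loc}$. In particular, the mass balance holds between any two times. The functionals $\int\mathcal E\,d\sigma$ and $\int|(\sqrt\rho)_r|^2d\sigma$ are convex and lower semicontinuous in $(\rho,m)$. So (8) and (9) hold for every $t$.

Now take any sequence $\varepsilon_i\in(0,1]$. From the sequence that defines $U^{\varepsilon_i}$, pick an exterior solution $U_i$ such that each of the following is less than $1/i$:

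- the radius $\delta_i$;
- the distance from $U_i$ to $U^{\varepsilon_i}$ in $X$;
- the distance between their data in $L^1_{\rm loc}$;
- the difference of their initial energies.

By Proposition 6, a subsequence of $U_i$, and hence of $U^{\varepsilon_i}$, converges in $X$ and almost everywhere to some $U$.

For $\psi\in C_c^2$, the functions $\eta^\psi(U^{\varepsilon_i})$ and $q^\psi(U^{\varepsilon_i})$ then converge almost everywhere. On the vacuum set of $U$ this follows from (22). By (10), (11) and (22), they are bounded in $L^b((0,T)\times J)$ with $b>2$, so they converge in $L^2((0,T)\times J)$. This proves the $H^{-1}$ precompactness and completes (i).

For (ii), take $\varepsilon_i\to0$. By Proposition 7 and Fatou's lemma, $U$ is a solution as in Theorem A. Young's inequality gives
$$|m|^{\frac{3(\gamma+1)}{\gamma+3}}\le\rho^{\gamma+1}+\rho|u|^3 .$$
The convergence in $L^{b_1}\times L^{b_2}$ now follows from (10), (11) and Vitali's theorem. ∎

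## 6. Two remarks on the statement of Theorem B

Neither remark affects Theorem A.

**The dissipation term in (8).** In [CW, Theorem 2.4] this term is printed with the time integral over $(0,\infty)$. It must be over $(0,t)$, as in their Lemma 3.1. Otherwise, letting $t\to0$ would force it to vanish.

**The $L^{b_1}\times L^{b_2}$ convergence.** In [CW, Section 6] this convergence is proved on compact subsets of $r>0$, as it is here. The notation in their theorem would include $r=0$. Under the hypotheses of Theorem B that reading is false, as the following example shows.

Take $0<\alpha<N/\gamma$ and a nonzero radial $0\le\xi\in C_c^\infty(B_1)$. Set
$$\sqrt{\rho_0^\varepsilon}=\sqrt{\bar\rho}+\varepsilon^{-\alpha/2}\xi(x/\varepsilon),\qquad m_0^\varepsilon=0.$$
The left side of (7) is $O(\varepsilon^{N-\alpha\gamma})$, which tends to zero.

Let $y(t)^2=\int\rho^\varepsilon\,\xi(x/\varepsilon)^2dx$. Then $y(0)\gtrsim\varepsilon^{(N-\alpha)/2}$, and (3) and (8) give $|y'|\lesssim\varepsilon^{-1+(N-\alpha\gamma)/2}$. So $y\ge y(0)/2$ for a time of order $\varepsilon^{1+\alpha\theta}$. By Hölder's inequality,
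$$\int_0^T\!\!\int_{B_\varepsilon}(\rho^\varepsilon)^b\,dx\,dt\gtrsim\varepsilon^{N+1-\alpha(b-\theta)}.$$
If $b>\gamma+\theta+\gamma/N$ and $\alpha$ is close to $N/\gamma$, this is unbounded as $\varepsilon\to0$. Such exponents $b<\gamma+1$ exist whenever $\gamma<3N/(N+2)$.
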